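\documentclass[onecolumn]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The instability of equilibria and cycles\\ in random neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be an $N\times N$ matrix with independent centered Gaussian entries of variance $g^{2}/N$. We ask whether the noise-free networks $\dot{x}=-x+W\tanh x$ and $x_{t+1}=W\tanh x_{t}$ can have a stable equilibrium when $g>1$ and $N$ is large, and whether the second network can have a stable cycle.

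For the differential equation we prove that, with probability at least $1-e^{-cN}$, every equilibrium has at least $cN$ unstable directions. For the map we prove that, with the same probability, every periodic orbit of period $T\leq N^{1/100}$ has at least $cN/T^{5}$ unstable directions. It follows that almost no trajectory converges to any of these states.

The results hold for all $g>1$, and this threshold is sharp. They confirm, for all equilibria and all cycles in this range at once, the instability predicted by the mean-field theory of Sompolinsky, Crisanti and Sommers and by its discrete-time version.
\end{abstract}

\section{Introduction}

Suppose that $N$ neurons are coupled through a random matrix $W$ whose entries are independent and have the distribution $\mathcal{N}(0,g^{2}/N)$. The state of the network is a vector $x\in \R^{N}$, and it evolves either in continuous time,
\begin{equation}
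\dot{x}=-x+W\phi (x),  \label{flow}
\end{equation}
or in discrete time,
\begin{equation}
x_{t+1}=F(x_{t}),\qquad F(x)=W\phi (x).  \label{map}
\end{equation}
Here $\phi =\tanh $ is applied to each coordinate. If $g<1$ and $N$ is large, then the origin is stable with high probability, by the bound of Geman (1986) on the spectral radius of $W$. Our question is whether any stable equilibrium, or any stable cycle of (\ref{map}), exists when $g>1$.

System (\ref{flow}) was analyzed by Sompolinsky, Crisanti, and Sommers (1988). They found that for $g>1$ the static and periodic solutions of the mean-field equations are unstable, and they concluded that a large network is chaotic. The corresponding theory for (\ref{map}) was developed by Molgedey, Schuchhardt, and Schuster (1992) and by Cessac et al.\ (1994). Mean-field equations for models of this kind were justified by Ben Arous and Guionnet (1995) and by Moynot and Samuelides (2002). Their theorems let $N\rightarrow \infty $ on a fixed interval of time. Hence they leave open the possibility that the irregular motion is a long transient, after which the network settles in an exceptional stable state.

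The equilibria themselves have been studied with the Kac--Rice formula. Wainrib and Touboul (2013) argued that their mean number grows exponentially in $N$. Stubenrauch et al.\ (2025) computed, by methods of statistical physics, the location of the typical equilibria and found them unstable. However, a statement about typical members of an exponentially large family does not exclude exceptions. We know of no earlier proof that all equilibria are unstable, and of no such result for cycles.

We prove both statements. With probability exponentially close to one, every equilibrium of (\ref{flow}) has of order $N$ unstable directions, and every periodic orbit of (\ref{map}) with period $T\leq N^{1/100}$ has at least a constant times $N/T^{5}$ of them.

The stability of a cycle is decided by the product
\begin{equation*}
M=WD_{T}\cdots WD_{1},\qquad D_{t}=\mathrm{diag}\,\phi ^{\prime }(x_{t}).
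\end{equation*}
For products of free random variables, the rate of growth is given by the Hilbert--Schmidt norm of a factor (Kargin, 2007). The corresponding quantity for $M$ is $\sqrt{\Gamma }$, where
\begin{equation*}
\Gamma =\prod_{t=1}^{T}\frac{g^{2}}{N}\tr D_{t}^{2}.
\end{equation*}
In our problem the same matrix $W$ occurs in all factors, and the $D_{t}$ are functions of $W$. The proof deals with this dependence in two steps.

First, we show that every cycle has $\Gamma >1+\delta $. We add a small noise and integrate the transition densities over closed paths. Near a cycle with $\Gamma \leq 1+\delta $ this integral would not be very small. Its expectation is exponentially small, because the Gaussian Poincar\'{e} inequality prevents the coordinates of such a cycle from having nearly Gaussian statistics.

Second, we show that for every cycle many eigenvalues of $M$ have modulus at least $(1-\varepsilon )\sqrt{\Gamma }$. Estimates of singular values are not sufficient here, since $M$ is not normal. Moreover, the probability of failure has to be small enough to allow for exponentially many cycles. We obtain a bound $\exp (-cN^{2}/T^{8})$ from the observation that $\tr M,\tr M^{2},\ldots $ depend on one row of $W$ in a triangular way.

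It is instructive to compare this with two related models. If $\tanh $ is replaced by the sign function, then the mean number of fixed points of (\ref{map}) equals one, and each of them attracts a neighborhood. Cycles of such binary networks were counted by Hwang et al.\ (2019). Thus our conclusion depends on keeping $g$ fixed as $N$ grows.

The other model replaces $W\phi (x)$ by a homogeneous isotropic Gaussian vector field. Ben Arous, Fyodorov, and Khoruzhenko (2021) found for it a regime of ``absolute instability,'' in which the mean number of stable equilibria is exponentially small. This is the closest earlier result that we know. In that model the law of the Jacobian does not depend on the point, and its eigenvalues have an explicit joint density. Neither property is available for the neural network.

The plan of the paper is the following. The results are stated in Section 2, and Section 3 collects the Gaussian tools. Sections 4 and 5 carry out the two steps described above, and Section 6 combines them. Section 7 lists the questions that remain.

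\section{Results}

We fix $g>1$. Functions and products of vectors are taken coordinatewise. The symbol $\langle v\rangle $ denotes the average of the coordinates of a vector $v$, or of the diagonal entries of a diagonal matrix. The Euclidean and operator norms are denoted by $\Vert \cdot \Vert $, and $\Vert A\Vert _{\HS}^{2}=\tr A^{\top }A$. Eigenvalues are counted with algebraic multiplicity.

A \emph{loop} of length $T$ is a sequence $x=(x_{t})$ of vectors in $\R^{N}$ indexed by $t\in \mathbb{Z}/T\mathbb{Z}$. For a loop we put
\begin{equation*}
D_{t}=\mathrm{diag}\,\phi ^{\prime }(x_{t}),\qquad \gamma _{t}=g^{2}\langle D_{t}^{2}\rangle ,\qquad \Gamma =\prod_{t=1}^{T}\gamma _{t},\qquad M=WD_{T}\cdots WD_{1}.
\end{equation*}
We call $\Gamma $ the \emph{gain} of the loop, and we write $\widehat{M}=M/\sqrt{\Gamma }$.

\begin{definition}
A loop is a \emph{periodic orbit} of period $T$ if $x_{t+1}=F(x_{t})$ for all $t$. The eigenvalues of $M$ are its \emph{multipliers}.
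\end{definition}

The period need not be minimal. The equilibria of (\ref{flow}) are the periodic orbits of period $1$, and the Jacobian of (\ref{flow}) at an equilibrium is $M-I$. All statements below are for sufficiently large $N$.

\begin{theorem}
\label{thm_map}There is a constant $c=c(g)>0$ such that the following holds with probability at least $1-e^{-cN}$. Every periodic orbit of (\ref{map}) with period $T\leq N^{1/100}$ has at least $cN/T^{5}$ multipliers of modulus greater than $1+c$.
\end{theorem}

\begin{theorem}
\label{thm_flow}There is a constant $c=c(g)>0$ such that the following holds with probability at least $1-e^{-cN}$. At every equilibrium of (\ref{flow}), the Jacobian has at least $cN$ eigenvalues with real part greater than $c$.
\end{theorem}

\begin{corollary}
\label{cor}With probability at least $1-e^{-cN}$, the matrix $W$ has the following property. For Lebesgue almost every initial state, the solution of (\ref{flow}) does not converge to an equilibrium, and the solution of (\ref{map}) does not converge to a periodic orbit of period at most $N^{1/100}$.
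\end{corollary}

The theorems are consequences of two propositions. The first one concerns the gain.

\begin{proposition}
\label{prop_gain}There are constants $\delta ,c>0$, depending only on $g$, such that with probability at least $1-e^{-cN}$ every periodic orbit of period $T\leq N^{1/100}$ satisfies $\Gamma >1+\delta $.
\end{proposition}

The second one says that the spectrum of $\widehat{M}$ is never concentrated on a set where a given monic polynomial is small.

\begin{proposition}
\label{prop_spec}Let $p$ be a real monic polynomial of degree $d\geq 1$, and let $0<\theta <1$. There is a constant $c=c(g,p,\theta )>0$ such that the following holds with probability at least $1-e^{-N/3}$. For every periodic orbit of period $T\leq N^{1/100}$, the matrix $\widehat{M}$ has at least $cN/T^{5}$ eigenvalues $z$ with $|p(z)|>\theta $.
\end{proposition}

\section{Preliminaries}

From now on $T\leq N^{1/100}$. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $g$ and on the fixed parameters of a statement, but not on $N$, $T$, or the loop.

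Let $G=W/g$, and let $\Omega $ be the event $\Vert G\Vert \leq 3$. Then $\Prob (\Omega ^{c})\leq e^{-N/2}$ (Davidson and Szarek, 2001, Theorem II.13). We use three other standard facts; for the first two see Ledoux (2001).

\emph{Concentration.} If $\Prob (G\in A)\geq 1/2$, then the Hilbert--Schmidt distance from $G$ to $A$ exceeds $s$ with probability at most $e^{-Ns^{2}/2}$. In particular, a function of $G$ with Lipschitz constant $K$ exceeds its median by more than $s$ with probability at most $e^{-Ns^{2}/(2K^{2})}$.

\emph{The Poincar\'{e} inequality.} If $Z$ is a standard Gaussian vector, then $\Var f(Z)\leq \E \Vert \nabla f(Z)\Vert ^{2}$, with equality only for affine $f$.

\emph{Anderson's inequality} (Anderson, 1955). If $Z$ is a centered Gaussian vector, $Y$ is independent of $Z$, and $A$ is a closed symmetric convex set, then $\Prob (Z+Y\in A)\leq \Prob (Z\in A)$.

Call a loop \emph{bounded} if $\Vert x_{t}\Vert \leq 4g\sqrt{N}$ for all $t$. On $\Omega $ every periodic orbit satisfies $\Vert x_{t}\Vert \leq 3g\sqrt{N}$. In a bounded loop, at least half of the coordinates of each $x_{t}$ lie in $[-6g,6g]$. Hence
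\begin{equation}
\gamma _{\ast }\leq \gamma _{t}\leq g^{2},\qquad \text{where }\gamma _{\ast }=g^{2}\phi ^{\prime }(6g)^{2}/2.  \label{gamma}
\end{equation}

For noise levels $\sigma =(\sigma _{t})$ with $0<\sigma _{t}\leq 1$, define a random function on loops:
\begin{equation*}
f_{\sigma }(x)=\prod_{t=1}^{T}(2\pi \sigma _{t+1}^{2})^{-N/2}\exp \left( -\frac{\Vert x_{t+1}-F(x_{t})\Vert ^{2}}{2\sigma _{t+1}^{2}}\right) .
\end{equation*}
Its integral is the trace of a noisy evolution operator. The idea of expressing such traces through periodic orbits is well known; see, for example, Cvitanovi\'{c} et al.\ (1998). We estimate the expectation of this integral by freezing an empirical covariance, as is done in the large deviation theory of Ben Arous and Guionnet (1995).

\begin{lemma}
\label{lem_annealed}Let $H=(CN/\min_{t}\sigma _{t})^{3T^{2}}$, with $C=C(g)$ sufficiently large. Then\newline
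(1) $\int \E f_{\sigma }(x)\,dx\leq H$;\newline
(2) there are constants $a,\delta _{0},\sigma _{\ast }\in (0,1)$, depending only on $g$, such that if all $\sigma _{t}\leq \sigma _{\ast }$, then
\begin{equation*}
\int_{\Gamma (x)\leq 1+\delta _{0}}\E f_{\sigma }(x)\,dx\leq 4THe^{-aN}.
\end{equation*}
\end{lemma}

\textbf{Proof:} For a positive definite $T\times T$ matrix $\Sigma $, let $\rho _{\Sigma }$ be the probability density on loops under which the vectors $(x_{t+1,i})_{t=1}^{T}$, $i=1,\ldots ,N$, are independent and have the distribution $\mathcal{N}(0,\Sigma )$. The rows of $W$ are independent Gaussian vectors, and therefore
\begin{equation*}
\E f_{\sigma }(x)=\rho _{\Sigma (x)}(x),\qquad \Sigma (x)_{st}=\sigma _{t+1}^{2}\delta _{st}+g^{2}\langle \phi (x_{s})\phi (x_{t})\rangle .
\end{equation*}
Put $h=\min_{t}\sigma _{t}^{2}/(T^{2}N)$. Round each number $g^{2}\langle \phi (x_{s})\phi (x_{t})\rangle $ down to a multiple of $h$, and then add $ThI$ to the matrix. The result $\Sigma ^{\prime }(x)$ satisfies
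\begin{equation*}
\Sigma (x)\leq \Sigma ^{\prime }(x)\leq \Sigma (x)+2ThI\leq \left( 1+\frac{2}{TN}\right) \Sigma (x)
\end{equation*}
in the sense of quadratic forms. Comparing determinants and inverses, we get $\rho _{\Sigma (x)}\leq e\rho _{\Sigma ^{\prime }(x)}$. The matrix $\Sigma ^{\prime }(x)$ takes at most $H/e$ values, which proves (1).

For (2), let $Z$ be a standard Gaussian variable and define, for $q\geq 0$,
\begin{equation*}
\Phi (q)=g^{2}\E \phi (\sqrt{q}Z)^{2},\qquad \chi (q)=g^{2}\E \phi ^{\prime }(\sqrt{q}Z)^{2}.
\end{equation*}
Both functions are continuous and bounded, $\Phi $ is increasing, and $\chi $ is decreasing. Since $\phi $ is odd and not affine, the Poincar\'{e} inequality gives $\Phi (q)<q\chi (q)$ for $q>0$. Also $\chi (0)=g^{2}>1$. Thus $\chi >1$ on the compact set $\{q:q\leq \Phi (q)\}$. By compactness there are $0<\kappa <\delta _{0}<1/2$ such that
\begin{equation}
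q\leq \Phi (q)+2\kappa \quad \text{implies}\quad \chi (q)\geq 1+2\delta _{0}.  \label{chi}
\end{equation}
Let $\sigma _{\ast }^{2}=\kappa /3$ and $a=2\kappa ^{2}/g^{4}$. Fix a value $\Sigma ^{\prime }$ and put $q_{t+1}=\Sigma _{tt}^{\prime }$. By Hoeffding's inequality, outside a set of $\rho _{\Sigma ^{\prime }}$-probability at most $4Te^{-aN}$ we have
\begin{equation*}
|g^{2}\langle \phi (x_{t})^{2}\rangle -\Phi (q_{t})|\leq \kappa \quad \text{and}\quad |\gamma _{t}-\chi (q_{t})|\leq \kappa \quad \text{for all }t.
\end{equation*}
Suppose that these inequalities hold and that $\Sigma ^{\prime }(x)=\Sigma ^{\prime }$. Then
\begin{equation*}
q_{t+1}\leq g^{2}\langle \phi (x_{t})^{2}\rangle +3\sigma _{\ast }^{2}\leq \Phi (q_{t})+2\kappa .
\end{equation*}
Because the index $t$ is cyclic, $\bar{q}=\max_{t}q_{t}$ satisfies $\bar{q}\leq \Phi (\bar{q})+2\kappa $. By (\ref{chi}), every $\gamma _{t}$ is at least $\chi (\bar{q})-\kappa >1+\delta _{0}$, so $\Gamma (x)>1+\delta _{0}$. Summation over $\Sigma ^{\prime }$ proves (2). QED.

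The next lemma is a finite-dimensional counterpart of the identity for the growth of a vector in Kargin (2007, Theorem 3), with one Gaussian matrix repeated in all factors. The proof counts pairs of paths, in the manner of Geman (1986).

\begin{lemma}
\label{lem_wick}Let $R\geq 1$, and let $B_{1},B_{2},\ldots $ be deterministic diagonal matrices with $\Vert B_{s}\Vert \leq R$ and $\langle B_{s}^{2}\rangle \leq 1$. Put $X_{0}=I$ and $X_{j}=GB_{j}\cdots GB_{1}$. If $n\geq 1$, $0\leq j,l\leq n$, and $(2nR)^{21}\leq N/2$, then
\begin{equation*}
\Big|\E \tr X_{j}^{\top }X_{l}-\delta _{jl}N\prod_{s=1}^{j}\langle B_{s}^{2}\rangle \Big|\leq 2(2nR)^{21}.
\end{equation*}
\end{lemma}

\textbf{Proof:} We may assume that $j+l=2k>0$. Represent the trace by two directed paths of lengths $j$ and $l$ with a common initial vertex and a common final vertex. Call the other vertices interior. Each of the $2k$ vertices carries a summation index, and each edge carries an entry of $G$. An interior vertex also carries one entry of some $B_{s}$, and the two end vertices together carry at most two.

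By Wick's formula, the expectation is a sum over pairings of the edges. Two paired edges have their heads identified and their tails identified. A pairing with $V$ classes of vertices contributes $N^{V-k}$ times the product, over the classes, of the average of the diagonal entries carried by the class. The quotient graph is connected and has $k$ edges, so $h=k+1-V\geq 0$.

If $h=0$, the quotient is an oriented tree. A directed walk in such a tree is a simple path, so the images of our two paths coincide. This happens only for $j=l$ and for one pairing, and it gives the main term.

Let $h\geq 1$. An interior vertex is the head of exactly one edge, so it is not alone in its class. Thus there are at most two singleton classes. The sum of $|\mathcal{C}|-2$ over all classes $\mathcal{C}$ equals $2h-2$, so at most $6h$ vertices lie in classes of size three or more. Call a vertex regular if its class consists of exactly two interior vertices. Then at most $6h+4$ vertices are irregular. A regular class contributes $|\langle B_{s}B_{s^{\prime }}\rangle |\leq 1$, so the contribution of the pairing is at most $N^{1-h}R^{6h+5}$ in absolute value.

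In a regular class the two incoming edges are paired with each other, and so are the two outgoing edges. Hence the partner of the edge that enters a regular vertex determines the partner of the edge that leaves it. The whole pairing is therefore determined by the irregular vertices and by the partners of the at most $6h+5$ edges that leave them. This gives at most $(2n)^{12h+9}$ pairings. The total error is at most $\sum_{h\geq 1}N^{1-h}(2nR)^{21h}\leq 2(2nR)^{21}$. QED.

\section{Proof of Proposition \protect\ref{prop_gain}}

The idea is to show that a periodic orbit with small gain makes a contribution to $\int f_{\sigma }$ that is too large to be consistent with Lemma \ref{lem_annealed}. This contribution is essentially the inverse of a determinant, so we begin with an upper bound for determinants.

Fix $R\geq 1$ and $0<u<1$, and let $\eta =(u/T)^{2}$. For diagonal matrices $B_{t}$, $t\in \mathbb{Z}/T\mathbb{Z}$, define operators on $(\R^{N})^{T}$ by
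\begin{equation*}
(\mathcal{A}\zeta )_{t+1}=GB_{t}\zeta _{t},\qquad L=I-\mathcal{A},
\end{equation*}
and put $\Psi =\log \det (L^{\top }L+\eta I)$.

\begin{lemma}
\label{lem_det}Outside an event of probability at most $e^{-N}$, the following holds on $\Omega $. For all $T\leq N^{1/100}$ and all diagonal matrices with $\Vert B_{t}\Vert \leq R$ and $\langle B_{t}^{2}\rangle \leq e^{u/T}$, we have $\Psi \leq 50uN$.
\end{lemma}

\textbf{Proof:} First we fix the $B_{t}$ and bound the median of $\Psi $. Let $\vartheta =e^{-u/T}$, $\mathcal{B}=\vartheta \mathcal{A}$, and $n=\lceil T\log ^{2}N\rceil $. The trace of $(\mathcal{B}^{j})^{\top }\mathcal{B}^{l}$ vanishes unless $j\equiv l$ modulo $T$. In that case it is $\vartheta ^{(j+l)/2}$ times a sum of $T$ traces of the form considered in Lemma \ref{lem_wick}, built from the matrices $\vartheta ^{1/2}B_{t}$. Since $2Tn^{2}(2nR)^{21}\leq N^{1/4}$, we get, for $1\leq j\leq n$,
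\begin{equation*}
\E \Vert \mathcal{B}^{j}\Vert _{\HS}^{2}\leq 2TN\vartheta ^{j},\qquad |\E \tr \mathcal{B}^{j}|\leq \frac{N^{1/4}}{n},\qquad \E \Big\Vert \sum_{j=1}^{n}\mathcal{B}^{j}\Big\Vert _{\HS}^{2}\leq \frac{2T^{2}N}{u}.
\end{equation*}
The gradient of $\tr \mathcal{B}^{j}$ with respect to $G$ has norm at most $jR\sqrt{T}\Vert \mathcal{B}^{j-1}\Vert _{\HS}$. By the Poincar\'{e} inequality, $\Var \tr \mathcal{B}^{j}\leq 2R^{2}j^{2}T^{2}$. Markov's inequality now shows that with probability at least $2/3$ all of the following hold:
\begin{equation*}
\max_{j\leq n}\Vert \mathcal{B}^{j}\Vert \leq N^{2},\quad \Vert \mathcal{B}^{n}\Vert \leq N^{-10},\quad \sum_{j=1}^{n}|\tr \mathcal{B}^{j}|\leq \sqrt{N},\quad \Big\Vert \sum_{j=1}^{n}\mathcal{B}^{j}\Big\Vert _{\HS}^{2}\leq \frac{8T^{2}N}{u}.
\end{equation*}
The first two bounds imply $\sum_{j>n}\Vert \mathcal{B}^{j}\Vert \leq N^{-6}$. Hence $P=(I-\mathcal{B})^{-1}=I+S$, where $S=\sum_{j\geq 1}\mathcal{B}^{j}$, and
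\begin{equation*}
\Vert S\Vert _{\HS}^{2}\leq \frac{9T^{2}N}{u},\qquad |\tr S|\leq 2\sqrt{N},\qquad |\log \det P|=\Big|\sum_{j\geq 1}\frac{\tr \mathcal{B}^{j}}{j}\Big|\leq 2\sqrt{N}.
\end{equation*}
We have $LP=I-(\vartheta ^{-1}-1)S$ and $\vartheta ^{-1}-1\leq 2u/T$. Apply the inequality $\log \det Q\leq \tr (Q-I)$ to the positive definite matrix $Q=P^{\top }(L^{\top }L+\eta I)P$. This gives
\begin{eqnarray*}
\Psi &\leq &-2\log \det P+\left( \Vert LP\Vert _{\HS}^{2}-TN\right) +\eta \Vert P\Vert _{\HS}^{2} \\
&\leq &36uN+10uN+C\sqrt{N}.
\end{eqnarray*}
So the median of $\Psi $ is at most $48uN$.

Next, $\Psi $ is the sum of $\log (s^{2}+\eta )$ over the singular values $s$ of $L$, and this function of $s$ has Lipschitz constant $T/u$. By the Hoffman--Wielandt inequality, $\Psi $ has Lipschitz constant $RT^{2}\sqrt{N}/u$ as a function of $G$. Therefore
\begin{equation*}
\Prob (\Psi >49uN)\leq \exp \left( -\frac{u^{4}N^{2}}{2R^{2}T^{4}}\right) .
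\end{equation*}
Take a union bound over $T$ and over the at most $(2RN+1)^{TN}$ admissible sequences $(B_{t})$ whose entries are multiples of $1/N$. The total probability is less than $e^{-N}$. Rounding the entries of an arbitrary admissible sequence toward zero gives a sequence of this kind. On $\Omega $ it changes $L$ by at most $3/N$ in norm, and hence it changes $\Psi $ by at most $3T^{2}/u\leq uN$. QED.

\begin{lemma}
\label{lem_weight}Suppose that $\Omega $ holds and that $x^{\ast }$ is a periodic orbit. Let $\sigma _{t}\leq N^{-5}$ and $g\sigma _{t}/\sigma _{t+1}\leq R$ for all $t$. Define $\Psi $ by means of $B_{t}=g(\sigma _{t}/\sigma _{t+1})D_{t}(x^{\ast })$. Then
\begin{equation*}
\int_{\Vert x-x^{\ast }\Vert \leq N^{-4}}f_{\sigma }(x)\,dx\geq \frac{1}{2e}e^{-\Psi /2}.
\end{equation*}
\end{lemma}

\textbf{Proof:} Substitute $x_{t}=x_{t}^{\ast }+\sigma _{t}\zeta _{t}$ and restrict the integral to $\Vert \zeta \Vert \leq N$. Since $\phi ^{\prime \prime }$ is bounded, Taylor's formula gives
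\begin{equation*}
\frac{x_{t+1}-F(x_{t})}{\sigma _{t+1}}=(L\zeta )_{t+1}+r_{t+1},\qquad \Vert r\Vert \leq CN^{-5}\Vert \zeta \Vert ^{2}\leq CN^{-3}.
\end{equation*}
Also $\Vert L\zeta \Vert \leq CN$, and so $\Vert L\zeta +r\Vert ^{2}\leq \Vert L\zeta \Vert ^{2}+1$. Thus the integral is at least
\begin{equation*}
\frac{1}{e}(2\pi )^{-TN/2}\int_{\Vert \zeta \Vert \leq N}e^{-\zeta ^{\top }(L^{\top }L+\eta I)\zeta /2}\,d\zeta .
\end{equation*}
This equals $e^{-1-\Psi /2}$ times the probability that a centered Gaussian vector with covariance $(L^{\top }L+\eta I)^{-1}$ has norm at most $N$. The mean square norm of this vector is at most $TN/\eta \leq N^{2}/2$, so the probability is at least $1/2$. QED.

Now we prove the proposition. With the constants of Lemma \ref{lem_annealed}, choose
\begin{equation*}
u=a/100,\qquad R=2g^{2}/\sqrt{\gamma _{\ast }},\qquad \delta =\min (u,\delta _{0})/2.
\end{equation*}
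Assume that $\Omega $ and the conclusion of Lemma \ref{lem_det} hold, and let $x^{\ast }$ be a periodic orbit with $\Gamma \leq 1+\delta $.

We choose noise levels that distribute the gain evenly over the period. The conditions
\begin{equation*}
\tilde{\sigma}_{t+1}^{2}=\tilde{\sigma}_{t}^{2}\gamma _{t}\Gamma ^{-1/T},\qquad \max_{t}\tilde{\sigma}_{t}=N^{-5}
\end{equation*}
define a $T$-periodic sequence. Obtain $\sigma _{t}$ by rounding $\log \tilde{\sigma}_{t}$ down to a multiple of $u/(4T)$. By (\ref{gamma}), we have $g\sigma _{t}/\sigma _{t+1}\leq R$ and $N^{-5}e^{-CT}\leq \sigma _{t}\leq N^{-5}$. In particular, $\sigma $ belongs to a deterministic family of at most $(CT^{2})^{T}$ sequences. The matrices $B_{t}$ of Lemma \ref{lem_weight} satisfy
\begin{equation*}
\langle B_{t}^{2}\rangle =\gamma _{t}\sigma _{t}^{2}/\sigma _{t+1}^{2}\leq \Gamma ^{1/T}e^{u/(2T)}\leq e^{u/T}.
\end{equation*}
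Every loop within distance $N^{-4}$ of $x^{\ast }$ has gain at most $1+\delta _{0}$. Hence Lemmas \ref{lem_det} and \ref{lem_weight} give
\begin{equation*}
\int_{\Gamma (x)\leq 1+\delta _{0}}f_{\sigma }(x)\,dx\geq e^{-26uN}.
\end{equation*}
For a fixed $\sigma $ in the family, Lemma \ref{lem_annealed} and Markov's inequality bound the probability of this event by
\begin{equation*}
\exp \left( -aN+26uN+CT^{2}(T+\log N)\right) \leq e^{-aN/2}.
\end{equation*}
A union bound over $\sigma $ and $T$ finishes the proof of Proposition \ref{prop_gain}.

\section{Proof of Proposition \protect\ref{prop_spec}}

If $|p|\leq \theta $ on the spectrum of $\widehat{M}$, then $\tr p(\widehat{M})^{k}$ decays exponentially in $k$. We will see that for a fixed loop each of these traces contains a new Gaussian term, whose variance is too large for such decay. At the end of the section we pass from fixed loops to periodic orbits.

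Fix a deterministic bounded loop $x$, and write $D_{t}(i)$ for the diagonal entries of $D_{t}$. Let $V_{0}$ be the span of $\phi (x_{1}),\ldots ,\phi (x_{T})$, and let $\Prob _{x}$ denote probability conditional on the restriction of $W$ to $V_{0}$. Note that $f_{\sigma }(x)$ depends only on this restriction.

At least $N/2$ indices $i$ satisfy $\sum_{t}x_{t,i}^{2}\leq 32g^{2}T$, and for them $D_{t}(i)\geq e^{-CT}$ for all $t$. At most $2T$ coordinate vectors have a projection on $V_{0}$ with squared norm greater than $1/2$. After relabeling the coordinates we may therefore assume that
\begin{equation}
\min_{t}D_{t}(1)\geq e^{-CT},\qquad \dist (e_{1},V_{0})^{2}\geq 1/2.  \label{start}
\end{equation}
Write $W=W^{\prime }+e_{1}\xi ^{\top }$, where $\xi ^{\top }$ is the first row of $W$. For $t=1,\ldots ,T$ define a chain of vectors
\begin{equation*}
w_{t}^{1}=D_{t}e_{1},\qquad w_{t}^{s+1}=D_{t+s}W^{\prime }w_{t}^{s}.
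\end{equation*}
Let $V_{s}$ be the span of $V_{s-1}$ and $w_{1}^{s},\ldots ,w_{T}^{s}$, and let $v_{t}^{s}$ be the component of $w_{t}^{s}$ orthogonal to $V_{s-1}$.

We need a lower bound on $\Vert \sum_{t}v_{t}^{s}\Vert $. The $T$ chains can be linearly dependent, for example when the $D_{t}$ coincide. However, since $D_{t}\geq 0$, it is enough to control combinations with nonnegative coefficients. Put $\pi _{t,s}=\prod_{r=1}^{s-1}\gamma _{t+r}$ and
\begin{equation*}
\mathcal{S}_{s}=\Big\{ \beta \in [0,\infty )^{T}:\sum_{t}\beta _{t}^{2}\pi _{t,s}=1\Big\} ,\qquad m_{s}=\min_{\beta \in \mathcal{S}_{s}}\Big\Vert \sum_{t}\beta _{t}v_{t}^{s}\Big\Vert ^{2}.
\end{equation*}
The next proof reveals a Gaussian matrix a few directions at a time, a technique used by Trotter (1984) and Bolthausen (2014).

\begin{lemma}
\label{lem_chain}For every $\tau \in (0,1)$ there are constants $\kappa _{0},c\in (0,1)$ such that if $\sqrt{N}\leq n\leq \kappa _{0}N/T^{3}$, then
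\begin{equation*}
\Prob _{x}\Big( \Omega \cap \big\{ \min_{s\leq n}m_{s}<e^{-4\tau n/T}\big\} \Big) \leq e^{-cNn/T^{2}}.
\end{equation*}
\end{lemma}

\textbf{Proof:} Put $\varepsilon =\tau /T$. By (\ref{start}), $m_{1}\geq e^{-CT}\geq e^{-\varepsilon n}$. Let $\mathcal{F}_{s}$ be the information obtained by revealing $W^{\prime }$ successively on $V_{0},\ldots ,V_{s-1}$. It determines $w_{t}^{s}$, $v_{t}^{s}$, $V_{s}$, and $m_{s}$. By induction on $s$, given $\mathcal{F}_{s}$, the projections of the rows $2,\ldots ,N$ of $W^{\prime }$ on $V_{s-1}^{\perp }$ are independent centered isotropic Gaussian vectors with variance $g^{2}/N$ in each direction.

Fix $s<n$, condition on $\mathcal{F}_{s}$, and suppose that $m_{s}\geq e^{-4\varepsilon n}$. For $\beta \in \mathcal{S}_{s+1}$ put
\begin{equation*}
X(\beta )=\Big\Vert \sum_{t}\beta _{t}v_{t}^{s+1}\Big\Vert ^{2}=\dist \Big( \sum_{t}\beta _{t}w_{t}^{s+1},V_{s}\Big) ^{2}.
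\end{equation*}
The vector $\sum_{t}\beta _{t}w_{t}^{s+1}$ is the sum of a known vector and the centered Gaussian vector $\sum_{t}\beta _{t}D_{t+s}W^{\prime }v_{t}^{s}$. The coordinates of the latter are independent. For $i\geq 2$ the $i$-th coordinate has variance
\begin{equation*}
\frac{g^{2}}{N}\Big\Vert \sum_{t}\beta _{t}D_{t+s}(i)v_{t}^{s}\Big\Vert ^{2}\geq m_{s}\nu _{i},\qquad \nu _{i}=\frac{g^{2}}{N}\sum_{t}\beta _{t}^{2}D_{t+s}(i)^{2}\pi _{t,s},
\end{equation*}
because the coefficients $\beta _{t}D_{t+s}(i)$ are nonnegative. We have $\sum_{i=1}^{N}\nu _{i}=1$, and (\ref{gamma}) gives $\nu _{i}\leq \Lambda /N$, where $\Lambda =g^{2}/\gamma _{\ast }$. By Anderson's inequality,
\begin{equation*}
\Prob _{x}\left( X(\beta )\leq m_{s}e^{-y}\mid \mathcal{F}_{s}\right) \leq \Prob \Big( \sum_{j}\lambda _{j}Z_{j}^{2}\leq e^{-y}\Big) .
\end{equation*}
Here the $Z_{j}$ are independent standard Gaussian variables, and the $\lambda _{j}$ are the eigenvalues of the compression of $\mathrm{diag}(0,\nu _{2},\ldots ,\nu _{N})$ to $V_{s}^{\perp }$. They lie in $[0,\Lambda /N]$. Since $\dim V_{s}\leq Tn$, their sum $\lambda $ satisfies
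\begin{equation*}
1\geq \lambda \geq 1-\Lambda (Tn+1)/N\geq e^{-\varepsilon /2},
\end{equation*}
provided that $\kappa _{0}$ is small. By concavity of the logarithm, for $b\geq 0$,
\begin{equation*}
\E \exp \Big( -b\sum_{j}\lambda _{j}Z_{j}^{2}\Big) =\prod_{j}(1+2b\lambda _{j})^{-1/2}\leq (1+2b\Lambda /N)^{-\lambda N/(2\Lambda )}.
\end{equation*}
Let $y\geq \varepsilon $ and $y^{\prime }=y+\log \lambda \geq y/2$. Use Markov's inequality with $1+2b\Lambda /N=e^{y^{\prime }}$. Since $e^{-y^{\prime }}-1+y^{\prime }\geq \min (y^{\prime },y^{\prime 2})/3$, we get
\begin{equation}
\Prob _{x}\left( X(\beta )\leq m_{s}e^{-y}\mid \mathcal{F}_{s}\right) \leq \exp \Big( -\frac{\lambda N}{2\Lambda }(e^{-y^{\prime }}-1+y^{\prime })\Big) \leq e^{-c_{1}\varepsilon Ny},  \label{smallball}
\end{equation}
where $c_{1}>0$ depends only on $g$.

Let $A_{s+1}\in \mathcal{F}_{s+1}$ be the event $\max_{t}\Vert w_{t}^{s+1}\Vert \leq (3g)^{n}$. It contains $\Omega $. On this event $\sqrt{X(\beta )}$ has Lipschitz constant $e^{Cn}$. Moreover, $\mathcal{S}_{s+1}\subset [0,e^{Cn}]^{T}$ and $m_{s}\geq e^{-4n}$. Take a net in $\mathcal{S}_{s+1}$ with mesh $e^{-y/2-C^{\prime }n}$, where $C^{\prime }=C^{\prime }(g,\tau )$ is large. It can be chosen with at most $e^{T(y+Cn)}$ points. If $A_{s+1}$ holds and $m_{s+1}\leq m_{s}e^{-y-\varepsilon }$, then $X(\beta )\leq m_{s}e^{-y}$ at some point of the net.

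If $\kappa _{0}$ is small, then $T(y+Cn)\leq c_{1}\varepsilon Ny/2$ for all $y\geq \varepsilon $, because $Tn\leq \kappa _{0}\varepsilon ^{2}N/\tau ^{2}$. So (\ref{smallball}) implies
\begin{equation*}
\Prob _{x}\left( A_{s+1}\cap \{m_{s+1}\leq m_{s}e^{-y-\varepsilon }\}\mid \mathcal{F}_{s}\right) \leq e^{-c_{1}\varepsilon Ny/2},\qquad y\geq \varepsilon .
\end{equation*}

Define $Y_{s}=(\log (m_{s}/m_{s+1})-2\varepsilon )^{+}$ if $A_{s+1}$ holds and $m_{s}\geq e^{-4\varepsilon n}$, and $Y_{s}=0$ otherwise. By the last inequality, the conditional expectation of $e^{c_{1}\varepsilon NY_{s}/4}$ given $\mathcal{F}_{s}$ is at most $2$. Consequently,
\begin{equation*}
\Prob _{x}\Big( \sum_{s<n}Y_{s}>\varepsilon n\Big) \leq 2^{n}e^{-c_{1}\varepsilon ^{2}Nn/4}\leq e^{-cNn/T^{2}}.
\end{equation*}
If $\Omega $ holds and $\sum_{s<n}Y_{s}\leq \varepsilon n$, then induction on $s$ gives $m_{s}\geq m_{1}e^{-3\varepsilon n}\geq e^{-4\varepsilon n}$ for all $s\leq n$. QED.

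\begin{lemma}
\label{lem_traces}There are constants $\kappa _{1},c_{2}\in (0,1)$ with the following property. Let $\ell =\lfloor \kappa _{1}N/T^{4}\rfloor $. For $b\in \R^{\ell }$, let $\mathcal{E}(x,b)$ be the event that $\Omega $ holds and
\begin{equation}
|\tr p(\widehat{M})^{k}-b_{k}|\leq 3N\theta ^{k}  \label{box}
\end{equation}
for $k=1,\ldots ,\ell $. Then $\Prob _{x}(\mathcal{E}(x,b))\leq e^{-c_{2}\ell ^{2}}$ for every bounded loop $x$ and every $b$.
\end{lemma}

\textbf{Proof:} Choose $\tau \in (0,1)$ with $8\tau d\leq \log (1/\theta )$, and apply Lemma \ref{lem_chain} with $n=d\ell T$ and $\kappa _{1}=\kappa _{0}/d$. Since $Nn/T^{2}\geq \ell ^{2}$, at the cost of probability $e^{-c\ell ^{2}}$ we may assume that $m_{s}\geq \theta ^{\ell /2}$ for all $s\leq n$. This is a condition on $W^{\prime }$ alone. Fix such a $W^{\prime }$. The remaining randomness is the projection of $\xi $ on $V_{0}^{\perp }$.

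Expand $\tr M^{j}$ by substituting $W^{\prime }+e_{1}\xi ^{\top }$ for each of its $jT$ factors $W$. A term in which $e_{1}\xi ^{\top }$ is chosen $r\geq 1$ times is a product of $r$ numbers of the form $\xi ^{\top }w_{t}^{s}$, and the superscripts $s\geq 1$ add up to $jT$. The terms with $r=1$ add up to $j\sum_{t}\xi ^{\top }w_{t}^{jT}$. All other terms depend on $\xi $ only through its projection on $V_{jT-1}$.

The polynomial $p^{k}$ is monic of degree $dk$. Therefore, with $s=dkT$,
\begin{equation*}
\tr p(\widehat{M})^{k}=dk\,\Gamma ^{-dk/2}\,\xi ^{\top }\sum_{t}v_{t}^{s}+U_{k},
\end{equation*}
where $U_{k}$ is a function of the projection of $\xi $ on $V_{s-1}$. The traces with smaller $k$ are functions of the same projection. Given this projection, $\tr p(\widehat{M})^{k}$ is Gaussian. Since $\pi _{t,s}=\Gamma ^{dk}/\gamma _{t}\geq \Gamma ^{dk}/g^{2}$, its variance is at least
\begin{equation*}
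\frac{g^{2}}{N}\Gamma ^{-dk}\Big\Vert \sum_{t}v_{t}^{s}\Big\Vert ^{2}\geq \frac{g^{2}}{N}\Gamma ^{-dk}m_{s}\sum_{t}\pi _{t,s}\geq \frac{\theta ^{\ell /2}}{N}.
\end{equation*}
So the conditional probability of (\ref{box}) is at most $3N^{3/2}\theta ^{k-\ell /4}$. The product of these bounds over $k\leq \ell $ is at most $(3N^{3/2})^{\ell }\theta ^{\ell ^{2}/4}\leq e^{-c\ell ^{2}}$. QED.

We can now treat the periodic orbits. Fix $T$, and let $r=\lfloor \alpha \ell /T\rfloor $, where $\alpha \in (0,1)$ is a constant to be chosen. Each factor $WD_{t}/\sqrt{\gamma _{t}}$ of $\widehat{M}$ is bounded and Lipschitz in $x_{t}$. More precisely, on $\Omega $, any two bounded loops satisfy
\begin{equation}
\Vert p(\widehat{M}(x))\Vert \leq e^{C_{1}T},\qquad \Vert p(\widehat{M}(x))-p(\widehat{M}(x^{\prime }))\Vert \leq e^{C_{1}T}\max_{t}\Vert x_{t}-x_{t}^{\prime }\Vert .  \label{lip}
\end{equation}
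Take a net of mesh $e^{-C_{2}T\ell }$ in the disc $|z|\leq e^{C_{1}T}$. Let $\mathcal{N}$ be the set of vectors $b\in \R^{\ell }$ of the form
\begin{equation*}
b_{k}=\re \,(z_{1}^{k}+\cdots +z_{r}^{k}),
\end{equation*}
where $z_{1},\ldots ,z_{r}$ belong to the net. If $C_{2}$ is large, then moving arbitrary points $z_{j}$ of the disc to the net changes each $b_{k}$ by at most $N\theta ^{k}$. We have $|\mathcal{N}|\leq e^{CT\ell r}\leq e^{C\alpha \ell ^{2}}$, where $C$ does not depend on $\alpha $. Choose $\alpha $ so that $|\mathcal{N}|\leq e^{c_{2}\ell ^{2}/2}$, and put $\mathcal{E}(x)=\bigcup_{b\in \mathcal{N}}\mathcal{E}(x,b)$.

Suppose that $\Omega $ holds and that, for some periodic orbit $x^{\ast }$ of period $T$, at most $r$ eigenvalues of $p(\widehat{M}(x^{\ast }))$ have modulus greater than $\theta $. Take these eigenvalues, padded with zeros, as the $z_{j}$. Then some $b\in \mathcal{N}$ satisfies
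\begin{equation*}
|\tr p(\widehat{M}(x^{\ast }))^{k}-b_{k}|\leq 2N\theta ^{k},\qquad k\leq \ell .
\end{equation*}
Let all noise levels be equal to $\sigma =e^{-C_{3}T\ell }$, with $C_{3}$ large, and consider the loops with $\max_{t}\Vert x_{t}-x_{t}^{\ast }\Vert \leq \sigma \sqrt{N}$. They are bounded, and by (\ref{lip}) the event $\mathcal{E}(x)$ holds for each of them. They satisfy $\Vert x_{t+1}-F(x_{t})\Vert \leq (1+3g)\sigma \sqrt{N}$, and they fill a set of volume at least $(2\sigma )^{TN}$. Hence
\begin{equation}
\int_{x\text{ bounded}}f_{\sigma }(x)\mathbf{1}_{\mathcal{E}(x)}\,dx\geq e^{-CTN}.  \label{lower}
\end{equation}

On the other hand, $f_{\sigma }(x)$ is constant under the conditioning in $\Prob _{x}$. By Lemma \ref{lem_traces} and Lemma \ref{lem_annealed}(1), the expectation of the integral in (\ref{lower}) is at most
\begin{equation*}
e^{-c_{2}\ell ^{2}/2}\int \E f_{\sigma }(x)\,dx\leq \exp \left( -c_{2}\ell ^{2}/2+CT^{3}\ell \right) .
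\end{equation*}
Here $T^{3}\ell \leq N$, and $\ell ^{2}/(TN)\geq cN/T^{9}\rightarrow \infty $. By Markov's inequality, (\ref{lower}) has probability at most $e^{-N}$. Since $r\geq cN/T^{5}$, summing over $T$ and adding $\Prob (\Omega ^{c})$ proves Proposition \ref{prop_spec}.

\section{Proof of Theorems \protect\ref{thm_map} and \protect\ref{thm_flow}}

Let $\delta $ be the constant of Proposition \ref{prop_gain}, and fix $\varepsilon \in (0,1)$ such that $(1-\varepsilon )\sqrt{1+\delta }>1$. Apply Proposition \ref{prop_spec} with $p(z)=z$ and $\theta =1-\varepsilon $. Then every periodic orbit under consideration has at least $cN/T^{5}$ multipliers of modulus greater than $(1-\varepsilon )\sqrt{1+\delta }$. This is Theorem \ref{thm_map}.

Theorem \ref{thm_flow} requires eigenvalues with large real part. We first check that few eigenvalues of $\widehat{M}$ lie far outside the unit disc.

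\begin{lemma}
\label{lem_outliers}Fix $j\geq 1$ and $R\geq 1$. Outside an event of probability at most $e^{-N}$, the following holds on $\Omega $: $\Vert (GB)^{j}\Vert _{\HS}\leq 4\sqrt{N}$ for all diagonal $B$ with $\Vert B\Vert \leq R$ and $\langle B^{2}\rangle \leq 1$.
\end{lemma}

\textbf{Proof:} Fix $B$. By Lemma \ref{lem_wick} and Markov's inequality, with probability at least $1/2$ we have both $\Vert G\Vert \leq 3$ and $\Vert (GB)^{j}\Vert _{\HS}\leq 2\sqrt{N}$. On the set $\Vert G\Vert \leq 3$ the function $\Vert (GB)^{j}\Vert _{\HS}$ has Lipschitz constant $j(3R)^{j}$. By concentration, the probability that $\Omega $ holds and $\Vert (GB)^{j}\Vert _{\HS}>3\sqrt{N}$ is at most $e^{-cN^{2}}$. Take a union bound over the at most $(2RN+1)^{N}$ admissible matrices whose entries are multiples of $1/N$. On $\Omega $, rounding the entries of $B$ toward zero to such multiples changes $\Vert (GB)^{j}\Vert _{\HS}$ by at most $C/\sqrt{N}$. QED.

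Let $\mathcal{K}=\{z:|z|\leq 1,\ \re z\leq 1-\varepsilon \}$, and let $h$ be the Green function of its complement with pole at infinity. The function $h(z)-\log |z|$ is harmonic outside the unit disc, including at infinity. It is nonnegative on the unit circle and positive on an arc. So its value at infinity is positive, which means that $\mathcal{K}$ has logarithmic capacity less than $1$.

The capacity of a compact set equals the infimum of $(\max |q|)^{1/\deg q}$ over monic polynomials $q$, the maximum being taken over the set (Ransford, 1995, Section 5.5). Hence some monic $q$ satisfies $|q|<1$ on $\mathcal{K}$. The real monic polynomial $p(z)=q(z)\overline{q(\bar{z})}$ has the same property. By continuity there are $\theta <1$ and $\varepsilon ^{\prime }>0$ such that
\begin{equation*}
|p(z)|\leq \theta \qquad \text{if }|z|\leq 1+\varepsilon ^{\prime }\text{ and }\re z\leq 1-\varepsilon .
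\end{equation*}
By Proposition \ref{prop_spec} with $T=1$, at every equilibrium at least $c_{3}N$ eigenvalues of $\widehat{M}$ lie outside this region, for some constant $c_{3}>0$.

At an equilibrium $\widehat{M}=GB$, where $B=gD_{1}/\sqrt{\gamma _{1}}$. On $\Omega $ this matrix satisfies the assumptions of Lemma \ref{lem_outliers} with $R=g/\sqrt{\gamma _{\ast }}$. By Schur's inequality, the eigenvalues $z_{i}$ of $\widehat{M}$ satisfy
\begin{equation*}
\sum_{i}|z_{i}|^{2j}\leq \Vert \widehat{M}^{j}\Vert _{\HS}^{2}\leq 16N.
\end{equation*}
Choose $j$ so that $16(1+\varepsilon ^{\prime })^{-2j}\leq c_{3}/2$. Then at most $c_{3}N/2$ eigenvalues have modulus greater than $1+\varepsilon ^{\prime }$, and so at least $c_{3}N/2$ have real part greater than $1-\varepsilon $. By Proposition \ref{prop_gain}, the corresponding eigenvalues of $M-I$ have real part greater than $(1-\varepsilon )\sqrt{1+\delta }-1>0$. This proves Theorem \ref{thm_flow}.

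Finally, we derive Corollary \ref{cor} by a standard argument (see, for example, Lee et al., 2016). Let $\Theta $ be either $F^{T}$ with $T\leq N^{1/100}$ or the time-one map of (\ref{flow}). Almost surely $W$ is invertible, so $\Theta $ is a diffeomorphism onto its image, and preimages of null sets are null. By the theorems, the derivative of $\Theta $ has an eigenvalue outside the closed unit disc at each of the periodic points or equilibria in question.

By the center-stable manifold theorem (Shub, 1987, Theorem III.7), each such point has a neighborhood $U$ with the following property: the points whose forward $\Theta $-orbit stays in $U$ lie in a $C^{1}$ submanifold of positive codimension. Countably many of these neighborhoods cover all such points. If a trajectory converges to one of our cycles or equilibria, then its $\Theta $-orbit eventually stays in one of these neighborhoods. Its initial state therefore belongs to a countable union of null sets. QED.

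\section{Concluding Remarks}

We have shown that $g=1$ is the exact threshold for the existence of a stable equilibrium in a large random network, both in continuous and in discrete time. In discrete time it is also the threshold for the existence of a stable cycle of period up to $N^{1/100}$.

We did not try to optimize the exponent $1/100$. The factor $H$ in Lemma \ref{lem_annealed} is exponential in $T^{2}$, so periods beyond $\sqrt{N}$ would need a different argument. We also do not know whether the number of unstable directions is of order $N$ uniformly in the period.

Two other questions remain open. One is the instability of nonconstant periodic solutions of (\ref{flow}). Their monodromy matrix is not a polynomial in $W$, and the triangular structure of Lemma \ref{lem_traces} is lost. The other is whether almost every trajectory of the noise-free network has a positive Lyapunov exponent. Our results rule out the simplest regular attractors, but they do not rule out very long cycles or invariant tori.

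\section*{References}

\begin{description}
\item Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.

\item Ben Arous, G., Y. V. Fyodorov, and B. A. Khoruzhenko (2021). Counting equilibria of large complex systems by instability index. \emph{Proc. Natl. Acad. Sci. USA} 118, e2023719118.

\item Ben Arous, G. and A. Guionnet (1995). Large deviations for Langevin spin glass dynamics. \emph{Probab. Theory Related Fields} 102, 455--509.

\item Bolthausen, E. (2014). An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.} 325, 333--366.

\item Cessac, B., B. Doyon, M. Quoy, and M. Samuelides (1994). Mean-field equations, bifurcation map and route to chaos in discrete time neural networks. \emph{Physica D} 74, 24--44.

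\item Cvitanovi\'{c}, P., C. P. Dettmann, R. Mainieri, and G. Vattay (1998). Trace formulas for stochastic evolution operators: weak noise perturbation theory. \emph{J. Stat. Phys.} 93, 981--999.

\item Davidson, K. R. and S. J. Szarek (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366. North-Holland.

\item Geman, S. (1986). The spectral radius of large random matrices. \emph{Ann. Probab.} 14, 1318--1328.

\item Hwang, S., V. Folli, E. Lanza, G. Parisi, G. Ruocco, and F. Zamponi (2019). On the number of limit cycles in asymmetric neural networks. \emph{J. Stat. Mech.}, 053402.

\item Kargin, V. (2007). The norm of products of free random variables. \emph{Probab. Theory Related Fields} 139, 397--413.

\item Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. American Mathematical Society.

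\item Lee, J. D., M. Simchowitz, M. I. Jordan, and B. Recht (2016). Gradient descent only converges to minimizers. In \emph{Proceedings of the 29th Conference on Learning Theory}, 1246--1257.

\item Molgedey, L., J. Schuchhardt, and H. G. Schuster (1992). Suppressing chaos in neural networks by noise. \emph{Phys. Rev. Lett.} 69, 3717--3719.

\item Moynot, O. and M. Samuelides (2002). Large deviations and mean-field theory for asymmetric random recurrent neural networks. \emph{Probab. Theory Related Fields} 123, 41--75.

\item Ransford, T. (1995). \emph{Potential Theory in the Complex Plane}. Cambridge University Press.

\item Shub, M. (1987). \emph{Global Stability of Dynamical Systems}. Springer.

\item Sompolinsky, H., A. Crisanti, and H. J. Sommers (1988). Chaos in random neural networks. \emph{Phys. Rev. Lett.} 61, 259--262.

\item Stubenrauch, J., C. Keup, A. C. Kurth, M. Helias, and A. van Meegen (2025). Fixed point geometry in chaotic neural networks. \emph{Phys. Rev. Research} 7; arXiv:2210.07877.

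\item Trotter, H. F. (1984). Eigenvalue distributions of large Hermitian matrices; Wigner's semicircle law and a theorem of Kac, Murdock, and Szeg\H{o}. \emph{Adv. Math.} 54, 67--82.

\item Wainrib, G. and J. Touboul (2013). Topological and dynamical complexity of random neural networks. \emph{Phys. Rev. Lett.} 110, 118101.
\end{description}

\end{document}
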